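\documentclass[a4paper]{amsart}
\usepackage{amsthm,mathtools,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pr}{\mathrm{pr}}

\title[Surjectivity of cylinder maps]{A short proof of the surjectivity of cylinder maps on cubic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a smooth cubic \(n\)-fold over an arbitrary field which carries
a one-cycle of degree \(1\). Lyu proved that its Chow groups in dimensions
\(1\leq r\leq n-2\) are generated by families of lines. We give a short
proof, in which all the necessary relations are instances of one identity
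for secant lines, and that identity follows from a dimension count.
The identity also extends the theorem to divisors when \(n\geq 4\).
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let \(k\) be any field and \(n\geq 3\). The lines lying on a smooth cubic
hypersurface \(X\subset\PP^{n+1}_k\) form a projective variety \(F\), and an
\((r-1)\)-dimensional family of such lines sweeps out an \(r\)-cycle on \(X\).
In terms of the universal line \(P\subset F\times X\) and its projections
\(p\colon P\to F\) and \(q\colon P\to X\), this operation is the
\emph{cylinder map}
\[
\psi=q_*p^*\colon \CH_{r-1}(F)\longrightarrow \CH_r(X).
\]

Over \(\mathbb{C}\), its counterpart in homology is a basic tool in the work of
Clemens and Griffiths on cubic threefolds~\cite{CG} and of Beauville and Donagi
on cubic fourfolds~\cite{BD}. For integral Chow groups, the general result is
the following theorem of Lyu~\cite[Thm.~2.3]{Lyu}. The purpose of this paper is
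to give it a simpler proof.

\begin{theorem}[=Theorem~\ref{thm:main}]\label{intro:main}
If \(X\) carries a one-cycle of degree \(1\), then
\(\psi\colon\CH_{r-1}(F)\to\CH_r(X)\) is surjective for all \(1\leq r\leq n-2\).
\end{theorem}

For \(r=1\) and \(k\) algebraically closed, the statement goes back to
Paranjape~\cite{Par} when \(n\geq5\). Shen proved it for all \(n\geq 3\) by means
of two relations between curves and their secant lines~\cite{Shen-rel}, and later
treated one-cycles over arbitrary fields~\cite[\S4]{Shen-univ}. For larger \(r\),
Mboro obtained surjectivity over algebraically closed fields when
\(n\geq 2^r+1\), under further hypotheses~\cite[Thm.~0.2]{Mboro}.

Like Lyu's proof, ours follows Shen's strategy of annihilating the cokernel of
\(\psi\) by coprime integers. Write \(h\) for the hyperplane class of \(X\), and
\(\equiv\) for congruence modulo the image of \(\psi\).

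\begin{proposition}[=Proposition~\ref{prop:relations}]
Let \(\eta\) be a one-cycle of degree \(1\) on \(X\), and let \(1\leq r\leq n-2\).
\begin{enumerate}
\item[(a)] For \(a\in\CH_{r+1}(X)\), we have \(h\cdot a\equiv\deg(a)\,h^{n-r}\).
\item[(b)] For \(a\in\CH_r(X)\), we have \(2a\equiv3\deg(a)\,h^{n-r}\) if \(r>1\),
and \(2a+2\deg(a)\,\eta\equiv3\deg(a)\,h^{n-1}\) if \(r=1\).
\item[(c)] For a generically smooth subvariety \(\Gamma\subset X\) of dimension
\(r\) and degree \(e\), the class \((2e-3)[\Gamma]\) is congruent to a multiple
of \(h^{n-r}\).
\end{enumerate}
\end{proposition}

Relations (b) and (c) are not new. Over \(\mathbb{C}\), relation (b) with these
coefficients is due to Shen~\cite[Thm.~1.1]{Shen-PT}. Relation (c) is due to Shen
for curves, to Mboro for smooth \(\Gamma\)~\cite[Thm.~0.8]{Mboro}, and to Lyu for
singular \(\Gamma\)~\cite[Prop.~1.1]{Lyu}. A statement close to (a) occurs
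in~\cite[\S1]{Mboro}. The underlying construction, which takes the third point of
\(X\) on a secant line, is that of Shen~\cite{Shen-rel}, Galkin--Shinder~\cite{GS}
and Voisin~\cite{Voisin}.

We use no result from these papers. The simplification, compared
with~\cite{Lyu}, lies in three places.
\begin{enumerate}
\item The third point map is never resolved. Voisin's description of it by two
blow-ups~\cite[Prop.~2.9]{Voisin} is replaced by the remark that it is defined
outside codimension two. Any error term is then a family of lines for dimension
reasons. This gives one identity, Lemma~\ref{lem:key}, which yields (a), (b)
and (c), including the case \(r=1\).
\item The coefficient \(2e-3\) is read off at the generic point of \(\Gamma\), where
it is an intersection number on the blow-up of one smooth point. This replaces the
computation with the blow-up formula and the Segre class of the diagonal of
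\(\Gamma\times\Gamma\) in~\cite[Lem.~1.6]{Lyu}.
\item The class \(h^{n-r}\) needs no geometry of its own: substituting powers of
\(h\) in (a) and (b) shows that it is in the image of \(\psi\). This removes
\cite[Lem.~2.2 and~2.5]{Lyu}, and with them the counts of \(5\) and \(27\) lines,
the Lang--Weil estimate, the Lefschetz theorem for Picard groups and the moving
lemma for zero-cycles.
\end{enumerate}
Generic smoothness in (c) is automatic over a perfect field, and it is used
implicitly in the equality \(s_0=[\Gamma]\) in the proof of~\cite[Lem.~1.6]{Lyu}.
Over an imperfect field we reduce to it by Bertini's theorem.

Sections~\ref{sec:secant} and~\ref{sec:proof} contain the whole proof of
Theorem~\ref{intro:main}. Section~\ref{sec:top} is a complement on the two
remaining dimensions. Divisors are excluded in~\cite{Lyu}, but this is needed only
for threefolds.

\begin{proposition}[=Proposition~\ref{prop:divisors}]
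If \(n\geq4\), Theorem~\ref{intro:main} also holds for \(r=n-1\).
\end{proposition}

The range in Theorem~\ref{intro:main} is the one proved in~\cite[Thm.~2.3]{Lyu}.
The wording in the introduction of that paper would also allow \(r=n\).
Remark~\ref{rem:top} shows that this case is false for every \(n\geq3\).

\section{Secant lines of a cubic hypersurface}\label{sec:secant}

We use intersection theory as in~\cite{Fulton}, and the theorem of Altman and
Kleiman that \(F\) is smooth and projective of pure dimension \(2n-4\)~\cite{AK}.
Subvarieties are closed and integral. The degree of \(a\in\CH_i(X)\) is the degree
of the zero-cycle \(h^i\cdot a\). In particular \(\deg(h^j)=3\) for
\(0\leq j\leq n\). This section prepares the proof of the following relations.

\begin{proposition}\label{prop:relations}
Let \(\eta\) be a one-cycle of degree \(1\) on \(X\), and let \(1\leq r\leq n-2\).
\begin{enumerate}
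\item[(a)] For \(a\in\CH_{r+1}(X)\), we have \(h\cdot a\equiv\deg(a)\,h^{n-r}\).
\item[(b)] For \(a\in\CH_r(X)\), we have \(2a\equiv3\deg(a)\,h^{n-r}\) if \(r>1\),
and \(2a+2\deg(a)\,\eta\equiv3\deg(a)\,h^{n-1}\) if \(r=1\).
\item[(c)] For a generically smooth subvariety \(\Gamma\subset X\) of dimension
\(r\) and degree \(e\), the class \((2e-3)[\Gamma]\) is congruent to a multiple
of \(h^{n-r}\).
\end{enumerate}
\end{proposition}

Let \(B=X^{[2]}\) be the Hilbert scheme of length two subschemes of \(X\). We
recall its standard description, valid for any smooth projective variety. It is
smooth and projective of dimension \(2n\), and its universal subscheme
\(Y\subset B\times X\) is the blow-up
\[
\rho=(x_1,x_2)\colon Y\longrightarrow X\times X
\]
of the diagonal, where \(x_1\) is the projection from \(Y\subset B\times X\) to
\(X\). Let \(E\) be the exceptional divisor, let \(\iota\) be the involution of
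\(Y\) exchanging \(x_1\) and \(x_2\), and put \(h_i=x_i^*h\). The projection
\(\sigma\colon Y\to B\) is a flat double cover with involution \(\iota\), \'etale
outside \(E\). In particular \(\sigma^*\sigma_*=1+\iota_*\) on cycles.

Each \(\xi\in B\) spans a line \(\ell_\xi\subset\PP^{n+1}\). These lines form a
\(\PP^1\)-bundle
\[
\pi\colon Q=\{(\xi,y)\in B\times\PP^{n+1}\mid y\in\ell_\xi\}\longrightarrow B,
\]
which parametrizes the rank one quotients of a rank two bundle \(\mathcal V\).
Write \(t\) for the hyperplane class of \(\PP^{n+1}\) and for its pullbacks. Let
\(g=c_1(\mathcal V)\) be the Pl\"ucker class, and put
\(s_m=\pi_*(t^{m+1})\in\CH^m(B)\).

The divisor cut out on \(Q\) by the equation of \(X\) contains \(Y\), so
\begin{equation}\label{eq:residual}
Q\cap(B\times X)=Y+R
\end{equation}
for an effective divisor \(R\) of degree \(1\) on the fibers of \(\pi\). Let
\[
S=\{\xi\in B\mid \ell_\xi\subset X\}.
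\]
The fibers of the map \(S\to F\), \(\xi\mapsto[\ell_\xi]\), are the planes
\(\ell^{[2]}\). Hence \(\dim S=2n-2\). Over \(B\setminus S\) the divisor \(R\)
contains no fiber of \(\pi\), so it is the graph of a morphism
\[
z\colon B\setminus S\longrightarrow X,
\]
the third point of \(X\) on \(\ell_\xi\). Since \(S\) has codimension two,
\(z^*h\) extends uniquely to a class \(\lambda\in\Pic(B)\). The formulas for \(g\)
and \(\lambda\) below correspond to~\cite[Lem.~4.3]{Shen-univ}; we prove them
directly.

\begin{lemma}\label{lem:classes}
On \(Y\) we have
\[
\sigma^*g=h_1+h_2-E,\qquad
\sigma^*s_m=\sum_{u+v=m}h_1^u(h_2-E)^v,\qquad
\sigma^*\lambda=2h_1+2h_2-3E.
\]
\end{lemma}

\begin{proof}
The Pl\"ucker coordinates of the line through two points are forms of bidegree
\((1,1)\) which cut out the diagonal as a scheme. This gives the first formula.
The point \(x_1\) defines a quotient \(\sigma^*\mathcal V\to x_1^*\mathcal O(1)\),
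so the Chern roots of \(\sigma^*\mathcal V\) are \(h_1\) and \(h_2-E\). This gives
the second.

The third may be checked on \(Y^\circ=\sigma^{-1}(B\setminus S)\), whose complement
has codimension two. The bundle \(Q\times_BY^\circ\to Y^\circ\) has three sections
\(x_1\), \(x_2\) and \(x_3=z\circ\sigma\). By~\eqref{eq:residual} their sum is the
divisor cut out by \(X\), of class \(3t\). Put \(h_3=x_3^*h=\sigma^*\lambda\), and
let \(K_i\) be the kernel of \(\sigma^*\mathcal V\to x_i^*\mathcal O(1)\). The
\(i\)-th section is the zero scheme of the natural map from the pullback of
\(K_i\) to \(\mathcal O(1)\), so its class is \(t-\sigma^*g+h_i\). Adding the three
classes gives \(h_1+h_2+h_3=3\sigma^*g\), which is the third formula.
\end{proof}

\begin{lemma}\label{lem:key}
Let \(1\leq r\leq n-1\) and \(\beta\in\CH_{r+1}(B)\). Then
\begin{equation}\label{eq:key}
x_{1*}\bigl((h_1+2h_2-3E)\cdot\sigma^*\beta\bigr)\equiv c(\beta)\,h^{n-r},
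\end{equation}
where \(c(\beta)=\deg\bigl((\lambda s_r-s_{r+1})\cdot\beta\bigr)\).
\end{lemma}

\begin{proof}
Consider the divisor class \(\theta=\lambda-t\) on \(B\times\PP^{n+1}\).
By~\eqref{eq:residual},
\[
(\theta\cdot[Q])|_{B\times X}=\theta\cdot[Y]+\theta\cdot[R]
\qquad\text{in }\CH_{2n-1}(B\times X).
\]
We regard the three terms as correspondences from \(B\) to \(X\) and apply them
to \(\beta\).

The left side gives the restriction to \(X\) of the class
\((\theta\cdot[Q])_*\beta\in\CH_{r+1}(\PP^{n+1})\). That class has degree
\(\deg\bigl(t^{r+1}(\lambda-t)\cdot\pi^*\beta\bigr)=c(\beta)\), so its restriction
is \(c(\beta)h^{n-r}\).

By Lemma~\ref{lem:classes} we have \(\theta|_Y=\sigma^*\lambda-h_1=h_1+2h_2-3E\).
Thus \(\theta\cdot[Y]\) gives the left side of~\eqref{eq:key}.

By the definition of \(\lambda\), the class \(\theta\) is trivial on the graph of
\(z\), which is \(R\setminus\pi^{-1}(S)\). By the localization
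sequence~\cite[Prop.~1.8]{Fulton}, \(\theta\cdot[R]\) is therefore represented by a
\((2n-1)\)-cycle supported on \(\pi^{-1}(S)\). But \(\pi^{-1}(S)\) itself has
dimension \(2n-1\). Hence
\[
\theta\cdot[R]=\sum_i m_i\,[\pi^{-1}(S_i)]
\]
for some integers \(m_i\) and irreducible components \(S_i\) of \(S\). The
correspondence \([\pi^{-1}(S_i)]\) is the composite \([P]\circ[T_i]\), where
\(T_i\subset B\times F\) is the graph of \(S_i\to F\). So \(\theta\cdot[R]\) sends
\(\beta\) to \(\psi\bigl(\sum m_i[T_i]_*\beta\bigr)\equiv0\).
\end{proof}

\section{Proof of the surjectivity theorem}\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:relations}]
For (a) and (b) we apply Lemma~\ref{lem:key} to the lines joining two cycles. Let
\(a\in\CH_i(X)\) and \(b\in\CH_j(X)\) with \(i+j=r+1\), and take
\(\beta=\sigma_*\rho^*(a\times b)\). Then
\(\sigma^*\beta=\rho^*(a\times b+b\times a)\).

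Both \(\rho^*(a\times b)\) and \(\rho^*(b\times a)\) restrict on \(E\) to the
pullback of \(a\cdot b\), which is zero because \(i+j<n\). So all terms containing
\(E\) can be dropped. Modulo such terms, Lemma~\ref{lem:classes} gives
\[
\sigma^*(\lambda s_r-s_{r+1})
=h_1^{r+1}+3\bigl(h_1^rh_2+\dots+h_1h_2^r\bigr)+h_2^{r+1}.
\]
By the projection formula, \eqref{eq:key} becomes
\begin{equation}\label{eq:join}
\pr_{1*}\bigl((h_1+2h_2)\cdot(a\times b+b\times a)\bigr)
\equiv\kappa\deg(a)\deg(b)\,h^{n-r},
\end{equation}
where \(\kappa=1\) if \(ij=0\), and \(\kappa=3\) otherwise. Here \(h_1,h_2\) are
the two hyperplane classes on \(X\times X\). Recall that \(\pr_{1*}(u\times v)\)
equals \(\deg(v)\,u\) if \(v\) is a zero-cycle, and vanishes if \(v\) has positive
dimension. Now \(b=h\cdot\eta\) gives (a), and \(b=\eta\) gives (b).

For (c) we use the secant lines of \(\Gamma\). Let \(W\subset Y\) be the blow-up of
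\(\Gamma\times\Gamma\) along its diagonal. It has pure dimension \(2r\), and it is
reduced because \(\Gamma\) is generically smooth. It is stable under \(\iota\) and
has no component in \(E\). As \(\sigma\) is \'etale outside \(E\), the reduced image
\(\Sigma=\sigma(W)\) satisfies \(\sigma^*[\Sigma]=[W]\). For
\(\beta=g^{r-1}\cdot[\Sigma]\), the left side of~\eqref{eq:key} is
\[
x_{1*}\bigl((h_1+2h_2-3E)(h_1+h_2-E)^{r-1}\cdot[W]\bigr).
\]
This is an \(r\)-cycle supported on \(\Gamma\), so it is a multiple of
\([\Gamma]\), and the coefficient can be computed on the generic fiber of
\(x_1\colon W\to\Gamma\). That fiber is the blow-up of \(\Gamma_{k(\Gamma)}\) at the
smooth rational point given by the diagonal. On it we have \(h_1=0\) and
\(h_2\cdot E=0\), while \(h_2^r\) has degree \(e\) and \((-E)^r\) has degree \(-1\).
The coefficient is therefore
\[
\deg\bigl((2h_2-3E)(h_2-E)^{r-1}\bigr)=2e-3.\qedhere
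\]
\end{proof}

\begin{corollary}\label{cor:two}
Under the hypotheses of Proposition~\ref{prop:relations}, we have
\(h^{n-r}\equiv0\), and \(2a\equiv0\) for every \(a\in\CH_r(X)\).
\end{corollary}

\begin{proof}
Put \(H=h^{n-r}\). Relation (a) for \(a=h^{n-r-1}\) reads \(H\equiv3H\), so
\(2H\equiv0\). If \(r=1\), relation (b) for \(a=\eta\) and for \(a=H\) then gives
\(4\eta\equiv H\equiv6\eta\), so \(2\eta\equiv0\). Thus for every \(r\), relation (b)
says
\[
2a\equiv3\deg(a)\,H.
\]
Taking \(a=H\) gives \(7H\equiv0\). Hence \(H\equiv0\), and then \(2a\equiv0\) for
all \(a\).
\end{proof}

The next lemma is needed only over imperfect fields. It is the usual linkage
argument from the smoothing of cycles, compare~\cite{Hironaka}.

\begin{lemma}\label{lem:bertini}
For \(1\leq r<n\), the group \(\CH_r(X)\) is generated by \(h^{n-r}\) and the
classes of generically smooth subvarieties.
\end{lemma}

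\begin{proof}
Over a perfect field every subvariety is generically smooth, so we may assume
that \(k\) is infinite. Let \(\Gamma\subset X\) be a subvariety of dimension \(r\),
and choose \(d\) such that \(\Gamma\) is cut out as a scheme by forms of degree
\(d-1\). The forms of degree \(d\) vanishing on \(\Gamma\) then define an immersion
of \(X\setminus\Gamma\) into a projective space. Take \(n-r\) general such forms.
By Bertini's theorem~\cite[Cor.~6.11]{Jou}, their zero scheme in
\(X\setminus\Gamma\) is empty or smooth of pure dimension \(r\). Being general, they
also generate the maximal ideal of \(\mathcal O_{X,\Gamma}\), a regular local ring
of dimension \(n-r\). So they define a complete intersection in \(X\), of class
\(d^{n-r}h^{n-r}\), which contains \(\Gamma\) with multiplicity one and whose other
components are generically smooth.
\end{proof}

\begin{theorem}\label{thm:main}
Let \(X\) be a smooth cubic hypersurface of dimension \(n\geq3\) over an arbitrary
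field, carrying a one-cycle of degree \(1\). Then
\(\psi\colon\CH_{r-1}(F)\to\CH_r(X)\) is surjective for all \(1\leq r\leq n-2\).
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:two}, the class \(h^{n-r}\) vanishes in the cokernel of
\(\psi\). By Lemma~\ref{lem:bertini}, the cokernel is then generated by classes of
generically smooth subvarieties. Each of these is killed by \(2\), by
Corollary~\ref{cor:two}, and by an odd integer, by
Proposition~\ref{prop:relations}(c). So the cokernel is zero.
\end{proof}

\section{Divisors and the fundamental class}\label{sec:top}

\begin{proposition}\label{prop:divisors}
If \(n\geq4\) and \(X\) carries a one-cycle \(\eta\) of degree \(1\), then
\(\psi\colon\CH_{n-2}(F)\to\CH_{n-1}(X)\) is surjective.
\end{proposition}

\begin{proof}
We repeat the derivation of~\eqref{eq:join} with \(i+j=n\) and \(i,j\geq1\). Now
\(a\cdot b\) is a zero-cycle, and its pullback to \(E\) is a combination of fibers
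of the \(\PP^{n-1}\)-bundle \(E\to X\). These fibers are contracted by \(x_1\), so
the left side of~\eqref{eq:join} is unchanged. On them \(h_1\) and \(h_2\) vanish
and \(-E\) is the hyperplane class. Hence the only new contribution to
\(c(\beta)\) comes from the term \(2(-E)^n\) of \(\sigma^*(\lambda s_{n-1}-s_n)\),
and the right side of~\eqref{eq:join} becomes
\[
\bigl(3\deg(a)\deg(b)-2\deg(a\cdot b)\bigr)\,h.
\]
For \((a,b)=(h,\eta)\) we get \(2h\equiv7h\). For \((a,b)=(h^2,h^{n-2})\) both
cycles have dimension at least two, and we get \(0\equiv21h\). As \(5\) and \(21\)
are coprime, \(h\equiv0\). Finally \(\Pic(X)=\mathbb{Z}h\) by the
Grothendieck--Lefschetz theorem~\cite[Exp.~XII, Cor.~3.7]{SGA2}.
\end{proof}

A correction term of the same shape appears for two intersecting curves
in~\cite[Thm.~4.2]{Shen-rel}. The assumption \(n\geq4\) is necessary,
see~\cite[Rem.~2.4]{Lyu}.

\begin{remark}\label{rem:top}
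For each \(n\geq3\), surjectivity can fail when \(r=n\). Take \(k=\mathbb{R}\), and
let \(X\) be given by
\[
y_0^2y_1+y_0(y_2^2+\dots+y_{n+1}^2)+G(y_1,\dots,y_{n+1})=0
\]
with \(G\) a general real cubic form. It is smooth at \(o=(1:0:\dots:0)\), and
smooth elsewhere by Bertini's theorem. It contains a real line, because complex
conjugation fixes one of the \(27\) lines of a smooth real surface section.

The direction of a line of \(X\) through \(o\) satisfies
\(y_1=y_2^2+\dots+y_{n+1}^2=0\), so \(q^{-1}(o)\) has no real point. If
\(\psi(\gamma)=m[X]\), then the refined pullback of \(p^*\gamma\) along
\(o\hookrightarrow X\) is a zero-cycle of degree \(m\) on
\(q^{-1}(o)\)~\cite[Thm.~6.2]{Fulton}. Hence \(m\) is even, and \([X]\) is not in
the image of \(\psi\).
\end{remark}

\end{document}
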